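\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Interpolation of Space Curves in Even Degree]{Optimal Polynomial
Interpolation of Space Curves in Even Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
  Rababah, and H\"ollig and Koch, conjectured that a generic curve in
  $\RR^d$ can be interpolated locally by real polynomial curves of
  degree $n$ with approximation order $n+1+\lfloor (n-1)/(d-1)\rfloor$.
  We prove this for curves in $\RR^3$ and every even $n$, where the
  order is $3n/2$. We first construct real polynomial curves having
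  contact of order $3n/2$ with the twisted cubic, using the syzygy of
  the binary cubic and a Belyi function. We then show that these
  curves are unobstructed, and that their deformations are generically
  immersed at the point of contact.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper determines the order with which a generic curve in $\RR^3$
can be interpolated by real polynomial curves of a given even degree.
Interpolating each co-ordinate by a polynomial of degree $n$ gives
order $n+1$. One can hope to do better by also choosing the
parametrization, and in $\RR^d$ a count of parameters suggests the
order
\begin{equation}
  \label{eq:conj}
  n+1+\left\lfloor \frac{n-1}{d-1} \right\rfloor .
\end{equation}
The conjecture of Rababah \cite{Rab93,Rab95} and H\"ollig--Koch
\cite{HK95,HK96} is that this order is attained for generic curves.
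The equations involved are non-linear, and the difficulty is to find a
solution which is both \emph{real} and \emph{regular}.

Our argument has three steps. Under affine rescaling about a point of
non-zero curvature and torsion, a space curve degenerates to the
twisted cubic. For the twisted cubic the equations reduce to a
polynomial identity of Davenport type, and a plane graph with a mirror
symmetry provides a real solution of this identity. The solution is
unobstructed, so it deforms back to the original curve. It might,
however, have a cusp at the point of contact. The last step shows that
a cusp which survives every deformation would force the graph to have
a rotational symmetry, and we choose a graph which has none.

Here are the precise results. Smooth means $C^\infty$.

\begin{thm}[see Section~\ref{sec:generic}]
  \label{thm:main}
  Let $n\geq 2$ be even and let $M=3n/2$. There is a non-zero real
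  polynomial $\Psi_n$ in $3(M-1)$ variables with the following
  property. Let $\gamma$ be a smooth curve in $\RR^3$, defined near
  $s_0\in\RR$, such that
  \begin{equation}
    \label{eq:generic}
    \Psi_n\bigl(\gamma'(s_0),\ldots,\gamma^{(M-1)}(s_0)\bigr)\neq 0.
  \end{equation}
  Then there are an open interval $I\ni s_0$ and a constant $C$ such
  that, for any $s_1,\ldots,s_M\in I$, distinct or not, there exist a
  polynomial curve $p\in\RR[t]^3$ of degree at most $n$ and a smooth
  function $\tau\colon I\to\RR$ with
  \[
  (p\circ\tau)'(s)\neq 0
  \quad\text{and}\quad
  \bigl|p(\tau(s))-\gamma(s)\bigr|\leq C\prod_{l=1}^M|s-s_l|
  \qquad\text{for all } s\in I.
  \]
\end{thm}

Thus $p$ interpolates $\gamma$ at any $M$ nearby points, counted with
multiplicity, and if these lie in an interval of length $h$ then the
error on that interval is $O(h^M)$. For $d=3$ and $n$ even, $M$ is the
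number \eqref{eq:conj}. Coincident nodes give Rababah's form of the
conjecture, and arbitrary nodes give that of H\"ollig and Koch.

\begin{cor}[see Section~\ref{sec:generic}]
  \label{cor:spline}
  Let $\gamma$ be smooth on a neighbourhood of $[0,1]$ and satisfy
  \eqref{eq:generic} at every point of $[0,1]$. For all large $N$
  there is a curve made of $N$ regular polynomial arcs of degree at
  most $n$, with geometric continuity of order $\lfloor 3n/4\rfloor-1$,
  whose Hausdorff distance from $\gamma([0,1])$ is $O(N^{-3n/2})$.
\end{cor}

\begin{rem}
  The order of contact $M$ is the best possible. Suppose that a
  regular polynomial curve $p=(x,y,z)$ of degree at most $n$ has
  contact of order $M+1$ at the origin with the graph
  $(s,F_2(s),F_3(s))$. Normalize the parameter so that $p(0)=0$ and
  $x'(0)=1$. The $2M=3n$ Taylor coefficients of $F_2$ and $F_3$ of
  orders $1,\ldots,M$ are then polynomials in the $3n-1$ remaining
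  coefficients of $p$, so they satisfy a non-trivial algebraic
  relation.
\end{rem}

\begin{rem}
  The subject began with the sixth-order plane cubics of de
  Boor--H\"ollig--Sabin \cite{BHS}. For space curves, the order
  \eqref{eq:conj} was obtained for cubics by H\"ollig--Koch
  \cite{HK95} and for quartics by Xu--Shi \cite{XS}; see also the
  general framework of M{\o}rken--Scherer \cite{MS}. To our knowledge
  it had not been established for generic space curves in any higher
  degree. For arbitrary $n$, Rababah \cite{Rab95} obtained the order
  $n+1+\lfloor (n+1)/(2d-1)\rfloor$, which is about $6n/5$ when $d=3$,
  and he obtained \eqref{eq:conj} for a special class of curves.
\end{rem}

\begin{rem}
  In the plane, Jakli\v{c}--Kozak--Krajnc--\v{Z}agar \cite{JKKZ}
  treated the degrees $n\leq 5$. The earlier work closest to ours is
  that of Brysiewicz \cite{Bry}. He solves the planar equations for a
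  hyperbola in terms of necklaces, deforms to a generic curve, and
  deduces by a parity argument that a real solution exists when $n$ is
  squarefree. He also points out that a primitive solution for the
  special curve can be singular at the point of contact. This is the
  possibility that we have to deal with in Section~\ref{sec:regular}.
\end{rem}

\begin{rem}
  We prove the conjecture only for $d=3$ and $n$ even. For odd $n$,
  Theorem~\ref{thm:main} in degree $n-1$ gives the order $3(n-1)/2$,
  which is two less than \eqref{eq:conj}.
\end{rem}

\section{Osculation and Interpolation}
\label{sec:osc}

This section reduces Theorem~\ref{thm:main} to a system of polynomial
equations. Reductions of this kind are standard; compare
\cite{MS,JKKZ}. For $n=2$ the theorem follows from ordinary quadratic
interpolation, so from now on
\[
n=2j,\qquad M=3j,\qquad j\geq 2 .
\]
We write $[t^k]h$ for the coefficient of $t^k$ in $h$.

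\subsection{Normal Form}
\label{sec:normal}

Suppose that $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ satisfies
\begin{equation}
  \label{eq:minors}
  \gamma_1'\cdot(\gamma_1'\gamma_2''-\gamma_1''\gamma_2')\cdot
  \det(\gamma',\gamma'',\gamma''')\neq 0
\end{equation}
at $s_0$. Take $\gamma_1-\gamma_1(s_0)$ as the new parameter $s$. A
unique lower-triangular affine change of co-ordinates then puts the
curve in the form
\begin{equation}
  \label{eq:normal}
  \gamma(s)=\bigl(s,F_2(s),F_3(s)\bigr),\qquad
  F_i(s)=f_i(s)+O(s^M),
\end{equation}
where
\[
f_i(s)=s^i+\sum_{i<l<M}c_{il}\,s^l,\qquad i=2,3.
\]
The vector $c=(c_{il})$ is a rational function of
$\gamma'(s_0),\ldots,\gamma^{(M-1)}(s_0)$. This function is regular
where \eqref{eq:minors} holds, and it takes every value. The twisted
cubic $(s,s^2,s^3)$ has $c=0$. We give the variable $c_{il}$ the
\emph{weight} $l-i$.

\subsection{The Contact Equations}

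For $a=(a_1,\ldots,a_n)\in\RR^n$ let $x_a(t)=a_1t+\cdots+a_nt^n$, and
consider the $2(j-1)=n-2$ equations
\begin{equation}
  \label{eq:contact}
  G_{ik}(a,c):=[t^k]\,f_i\bigl(x_a(t)\bigr)=0,
  \qquad i=2,3,\quad n<k<M .
\end{equation}
They say that there are polynomials $y,z$ of degree at most $n$ with
\[
y\equiv f_2(x_a),\qquad z\equiv f_3(x_a) \pmod{t^M}.
\]

\begin{dfn}
  A solution $a$ of \eqref{eq:contact} is \emph{regular} if
  $a_1\neq0$. It is \emph{unobstructed} if the matrix
  $\partial G/\partial a$ has rank $n-2$ at $(a,c)$.
\end{dfn}

For $\epsilon\in\RR$ put $c^\epsilon=(\epsilon^{l-i}c_{il})$. Then
\begin{equation}
  \label{eq:scaling}
  G_{ik}(\epsilon a,c)=\epsilon^i\,G_{ik}(a,c^\epsilon).
\end{equation}

\subsection{Separating the Nodes}

\begin{lem}
  \label{lem:nodes}
  Let $\gamma$ be as in \eqref{eq:normal}. If \eqref{eq:contact} has a
  real solution which is regular and unobstructed, then the conclusion
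  of Theorem~\ref{thm:main} holds for $\gamma$ at $s_0=0$.
\end{lem}

\begin{proof}
  Call the solution $a^0$. We can choose a bounded neighbourhood $U$
  of $a^0$, a small compact interval $K$ centred at $0$, and an open
  interval $I\ni0$ such that, for all $a\in U$, the function $|x_a'|$
  is bounded below on $K$ by a fixed positive number and $x_a(K)$
  contains $I$. For $\mathbf{s}=(s_1,\ldots,s_M)\in I^M$ let
  $t_l\in K$ be the point with $x_a(t_l)=s_l$, and form the divided
  differences
  \[
  \widetilde G_{ik}(a,\mathbf{s})=(F_i\circ x_a)[t_1,\ldots,t_{k+1}],
  \qquad i=2,3,\quad n<k<M .
  \]
  These are smooth in $(a,\mathbf{s})$ by the Hermite--Genocchi
  formula, and $\widetilde G_{ik}(a,0)=G_{ik}(a,c)$. After shrinking
  $I$, the implicit function theorem gives for each $\mathbf{s}\in I^M$
  a point $a\in U$ at which they all vanish.

  Let $y$ and $z$ be the Hermite interpolants of $F_2\circ x_a$ and
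  $F_3\circ x_a$ at $t_1,\ldots,t_M$. By Newton's formula they have
  degree at most $n$, and the interpolation errors are
  \[
  (F_i\circ x_a)[t_1,\ldots,t_M,t]\,\prod_{l=1}^M(t-t_l).
  \]
  The first factor is uniformly bounded for $t\in K$, and $|t-t_l|$ is
  at most a constant times $|x_a(t)-s_l|$. We may therefore take
  $p=(x_a,y,z)$ and $\tau=(x_a|_K)^{-1}$.
\end{proof}

\section{Binary Cubics and Belyi Functions}
\label{sec:belyi}

\subsection{Motivation}

This subsection explains where our solution comes from. Only the
identity \eqref{eq:syzygy} is used in the proofs.

Identify $(x,y,z)$ with the cubic $X^3-3xX^2+3yX-z$, so that the
twisted cubic is the locus of perfect cubes. A translation of $X$
turns this polynomial into $X^3-3uX-w$, where
\[
u=x^2-y,\qquad w=2x^3-3xy+z .
\]
The classical syzygy of the binary cubic reads
\begin{equation}
  \label{eq:syzygy}
  w^2-4u^3=z^2-6xyz+4x^3z+4y^3-3x^2y^2 ,
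\end{equation}
and the point is that the right-hand side has degree only four. Along
a polynomial curve of degree $2j$ having contact of order $3j$ with
the twisted cubic, we can write $u=t^MA$ and $w=2t^ME$, where
$\deg A\leq j$ and $\deg E\leq 3j$. Then \eqref{eq:syzygy} forces
\[
\deg\bigl(E^2-t^MA^3\bigr)\leq 2j .
\]
If $A$ has degree $j$ and there is no cancellation, the rational
function $t^MA^3/(t^MA^3-E^2)$ has degree $6j$. It takes the values
$0$, $1$, $\infty$ at no more than $(j+1)+3j+(2j+1)=6j+2$ points. This
is the least number that the Riemann--Hurwitz formula allows, so there
can be no other critical values. We should therefore look for a Belyi
function.

\subsection{Plane Graphs}

We use the following form of the Riemann existence theorem; see
\cite[Chapters~1 and~2]{LZ}. Graphs may have loops. Symmetries are
understood combinatorially, as permutations of the half-edges.

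\begin{thm}
  \label{thm:ret}
  A connected graph with $e\geq1$ edges, embedded in the oriented
  sphere, is isomorphic as an embedded graph to $\beta^{-1}([0,1])$
  for some complex rational function $\beta$ of degree $2e$ such that:
  \begin{enumerate}
  \item the zeros of $\beta$ are the vertices, with multiplicity equal
    to the valency;
  \item the zeros of $\beta-1$ are double, one on each edge;
  \item each face contains one pole, of order equal to the length of
    its boundary.
  \end{enumerate}
  The orientation-preserving symmetries of the embedded graph
  correspond bijectively to the M\"obius transformations $g$ with
  $\beta\circ g=\beta$. The orientation-reversing ones correspond to
  the anti-M\"obius transformations $g$ with
  $\beta\circ g=\overline\beta$.
\end{thm}

The use of Riemann existence to produce differences of powers of
unusually small degree is due to Stothers \cite{Sto} and Zannier
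\cite{Zan}, in connection with a bound of Davenport \cite{Dav}.

\section{Osculating the Twisted Cubic}
\label{sec:cubic}

\subsection{Summary: the Model Solution}

The purpose of this section is to prove the following.

\begin{thm}
  \label{thm:model}
  There are real polynomials $x,y,z$ of degree at most $n$, with
  $x(0)=0$, such that:
  \begin{enumerate}
  \item $x^2-y$ and $x^3-z$ vanish to order exactly $M$ at $t=0$;
  \item $A=t^{-M}(x^2-y)$ has degree $j$, and is not a polynomial in
    $t^\rho$ for any $\rho\geq2$;
  \item $x$ vanishes to order at most $n/3$ at $t=0$;
  \item the coefficient vector $a^*$ of $x$ is an unobstructed
    solution of \eqref{eq:contact} for $c=0$.
  \end{enumerate}
\end{thm}

\subsection{A Graph with a Mirror Symmetry}

\begin{lem}
  \label{lem:AE}
  There are coprime monic polynomials $A,E\in\RR[t]$, of degrees $j$
  and $3j$, such that $A(0)E(0)\neq0$, the polynomial
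  \[
  \Delta=E^2-t^MA^3
  \]
  has degree $2j$, and $A$ is not a polynomial in $t^\rho$ for any
  $\rho\geq 2$.
\end{lem}

\begin{proof}
  By a \emph{lollipop} we mean an edge leading to a new vertex which
  carries a loop. Around a vertex $O$ draw $j$ loops side by side,
  followed by $j$ lollipops, with nothing inside any of the $2j$
  loops. This graph has $3j$ edges. The vertex $O$ has valency $3j$,
  and the other $j$ vertices have valency $3$. There are $2j$ faces of
  boundary length $1$ and an outer face of boundary length $4j$.

  As $j\geq 2$, every symmetry fixes $O$ and the outer face. In the
  cyclic order at $O$ there are $2j$ consecutive half-edges belonging
  to loops, followed by $j$ which do not belong to loops. So there is
  no non-trivial orientation-preserving symmetry, but there is a
  reflection.

  Let $\beta$ be given by Theorem~\ref{thm:ret}, with $O$ at $t=0$ and
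  the pole in the outer face at $t=\infty$. The reflection is an
  anti-M\"obius involution fixing $0$ and $\infty$. After a rotation
  of the co-ordinate it is $t\mapsto\bar t$, so that $\beta\in\RR(t)$.
  Hence
  \[
  \beta=\lambda\,\frac{t^MA^3}{\Delta_0},\qquad
  \beta-1=\lambda\,\frac{E^2}{\Delta_0},
  \]
  where $\lambda\in\RR^\times$, and $A,E,\Delta_0$ are real monic
  polynomials of degrees $j,3j,2j$ which are pairwise coprime and do
  not vanish at $0$. The two constants agree because
  $\beta(\infty)=\infty$. Subtracting gives $\Delta=-\Delta_0/\lambda$.

  Suppose that $A\in\RR[t^\rho]$, and let $\zeta$ be a primitive
  $\rho$th root of unity. Then $\rho$ divides $j$, so $t^MA^3$ is
  invariant under $t\mapsto\zeta t$ and $E(\zeta t)$ is monic. The
  product
  \[
  \bigl(E(\zeta t)-E(t)\bigr)\bigl(E(\zeta t)+E(t)\bigr)
  =\Delta(\zeta t)-\Delta(t)
  \]
  has degree less than $3j$, whereas its second factor has degree
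  $3j$. Thus $E$ is invariant, and so is $\beta=-t^MA^3/\Delta$. Since
  the graph has no rotational symmetry, $\rho=1$.
\end{proof}

\subsection{Construction of the Curve}

By Euclidean division there are unique real polynomials $x$ and $B$
with
\[
E=xA-B,\qquad x(0)=0,\qquad \deg x=2j,\qquad \deg B\leq j .
\]
Define
\begin{equation}
  \label{eq:yz}
  y=x^2-t^MA,\qquad z=x^3-t^M(3xA-2E).
\end{equation}

\begin{lem}
  \label{lem:degrees}
  The polynomials $y$ and $z$ have degree at most $n$, and $x$
  vanishes to order at most $n/3$ at $t=0$.
\end{lem}

\begin{proof}
  Substituting $xA=E+B$ and $t^MA^3=E^2-\Delta$ gives
  \begin{align*}
    A^2y&=\Delta+2EB+B^2,\\
    A^3z&=3EB^2+B^3+\Delta(E+3B).
  \end{align*}
  The right-hand sides have degrees at most $4j$ and $5j$, which
  proves the first statement.

  Suppose that $x$ vanishes to order greater than $n/3$. Since
  $z\equiv x^3 \pmod{t^M}$ and $\deg z\leq n<M$, we get $z=0$. As
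  $E(0)\neq 0$, equation \eqref{eq:yz} shows that $x=t^jh$, with
  $h(0)\neq0$ and $\deg h=j$. Then $y=h(0)^2t^{2j}$, and so
  $h^2=h(0)^2+t^jA$. It follows that $h\equiv h(0)\pmod{t^j}$. Thus
  $h$, and with it $A$, is a polynomial in $t^j$. This contradicts
  Lemma~\ref{lem:AE}.
\end{proof}

\subsection{First-Order Deformations}

The next proof is an infinitesimal version of the usual degree
argument for Davenport's bound.

\begin{lem}
  \label{lem:kernel}
  The kernel of $\partial G/\partial a$ at $(a^*,0)$ has dimension at
  most $2$.
\end{lem}

\begin{proof}
  An element of the kernel is a first-order deformation
  $(\dot x,\dot y,\dot z)$ of $(x,y,z)$, of degree at most $n$ and
  with $\dot x(0)=0$, which keeps $x^2-y$ and $x^3-z$ divisible by
  $t^M$. We have
  \[
  A=\frac{x^2-y}{t^M},\qquad
  E=\frac{2x^3-3xy+z}{2t^M},\qquad
  B=\frac{xy-z}{2t^M},
  \]
  and $4t^{2M}\Delta$ equals the right-hand side of
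  \eqref{eq:syzygy}. These formulas induce polynomial deformations of
  $A$, $B$, $E$ and $\Delta=E^2-t^MA^3$, with
  \[
  \deg\dot A\leq j,\qquad \deg \dot B\leq j,\qquad
  \deg\dot\Delta\leq 4n-2M=2j .
  \]
  Now
  \[
  A\dot\Delta-3\dot A\Delta=E\,(2A\dot E-3\dot AE).
  \]
  The left-hand side has degree at most $3j=\deg E$, so
  $2A\dot E-3\dot AE$ is a constant. If this constant is zero then $A$
  divides $\dot A$, and $(\dot A,\dot E)$ is a scalar multiple of
  $(2A,3E)$. The pairs $(\dot A,\dot E)$ therefore span a space of
  dimension at most $2$. Finally, if $\dot A=\dot E=0$ then
  $\dot xA=\dot B$ has degree at most $j$. In that case $\dot x$ is
  constant, and hence zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

The degree bounds and statement (3) are Lemma~\ref{lem:degrees}.
Statements (1) and (2) follow from \eqref{eq:yz} and
Lemma~\ref{lem:AE}. Since \eqref{eq:contact} consists of $n-2$
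equations in $n$ unknowns, (4) follows from Lemma~\ref{lem:kernel}.
\qed

\section{Regularity of the Deformed Solution}
\label{sec:regular}

By Theorem~\ref{thm:model}(4) and the implicit function theorem there
is a real-analytic map $c\mapsto a(c)$, defined near $c=0$, such that
$a(0)=a^*$ and $a(c)$ is an unobstructed solution of
\eqref{eq:contact} for $c$. We fix one such map.

\begin{pro}
  \label{pro:regular}
  The Taylor series of $a_1(c)$ at $c=0$ is not zero.
\end{pro}

We argue by contradiction. Let $\cO=\RR[\![c]\!]$. In this section
$x=x_{a(c)}$ is regarded as an element of $\cO[t]$, and
$y,z\in\cO[t]$ are the truncations of $f_2(x)$ and $f_3(x)$ to degree
$n$. The polynomials
\[
u_2=f_2(x)-y,\qquad u_3=f_3(x)-z
\]
are divisible by $t^M$. By Theorem~\ref{thm:model}(1), the coefficient
$[t^M]u_i$ has a non-zero constant term $\bar u_i\in\RR$.

Let $\rho$ be the least index such that $a_\rho\neq0$ in $\cO$, and
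\emph{assume that $\rho\geq2$}. Let $\bar a$ be the weighted
homogeneous part of $a_\rho$ of lowest weight, and let $\omega\geq0$
be that weight. Theorem~\ref{thm:model}(3) gives $3\rho\leq2j$, and
therefore
\begin{equation}
  \label{eq:e}
  e_i:=(\omega+1)M-i\rho\ \geq\ (1+3\omega)j\ >\ 0,\qquad i=2,3.
\end{equation}

\subsection{Two Determinant Identities}

Introduce the operators
\[
T=t\frac{\partial}{\partial t},\qquad
\cE=\sum_{i,l}(l-i)\,c_{il}\frac{\partial}{\partial c_{il}},\qquad
D_i=\cE+i,
\]
and the polynomials
\[
W_i=Tx\cdot D_iu_i-Tu_i\cdot D_1x\quad(i=2,3),\qquad
J=Tu_2\cdot D_3u_3-Tu_3\cdot D_2u_2 .
\]

\begin{lem}
  \label{lem:det} \
  \begin{enumerate}
  \item For $i=2,3$, $0\leq l<M$ and $2M<k<2M+\rho$ we have
    $[t^k]\,x^lW_i=0$.
  \item There are a derivation $Z$ of $\cO$ which raises weights by
    one, and polynomials $\ell_{ik}\in\RR[c]$, such that
    \[
    (1+Zx)\,J-(Zu_2+\ell_{22}u_2+\ell_{23}u_3)\,W_3
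    +(Zu_3+\ell_{32}u_2+\ell_{33}u_3)\,W_2
    \]
    is the product of $t^{2M}$ and an element of $\cO$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Call $Q=(Q_1,Q_2,Q_3)\in\cO[t]^3$ \emph{admissible} if its entries
  have degree at most $n$ in $t$, and put
  \[
  Q^\sharp=\bigl(Q_1,\ f_2'(x)Q_1-Q_2,\ f_3'(x)Q_1-Q_3\bigr).
  \]
  The linear map $Q\mapsto Q^\sharp$ has determinant $1$. The vectors
  $(Tx,Ty,Tz)$ and $(D_1x,D_2y,D_3z)$ are admissible. Because
  $\cE f_i=sf_i'-if_i$, their images under $\sharp$ are
  \[
  (Tx,Tu_2,Tu_3)\qquad\text{and}\qquad(D_1x,D_2u_2,D_3u_3).
  \]
  The determinant of three admissible vectors has degree at most
  $3n=2M$. So for every admissible $Q$,
  \begin{equation}
    \label{eq:det}
    \deg_t\bigl(Q_1^\sharp J-Q_2^\sharp W_3+Q_3^\sharp W_2\bigr)\leq 2M .
  \end{equation}
  Observe that $J$ is divisible by $t^{2M}$, and that $W_2$ and $W_3$
  are divisible by $t^{M+\rho}$. Observe also that
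  \begin{equation}
    \label{eq:basis}
    1,\ s,\ f_2,\ f_3,\ s^4,\ \ldots,\ s^{M-1}
  \end{equation}
  is an $\cO$-basis of the polynomials in $s$ of degree less than $M$.

  (1) Let $\partial=\partial/\partial c_{3l}$, where $4\leq l<M$. The
  admissible vector $-(\partial x,\partial y,\partial z)$ has image
  $(-\partial x,\,-\partial u_2,\,x^l-\partial u_3)$. For
  $Y=1,x,y,z$, the admissible vector $(0,0,-Y)$ has image $(0,0,Y)$,
  and $Y$ is congruent modulo $t^M$ to $1,x,f_2(x),f_3(x)$
  respectively. Taking $\cO$-linear combinations and using
  \eqref{eq:basis}, we find for each $0\leq l<M$ an admissible $Q$
  with
  \[
  Q^\sharp_1\equiv0\pmod{t^\rho},\qquad
  Q^\sharp_2\equiv0,\quad Q^\sharp_3\equiv x^l\pmod{t^M}.
  \]
  The polynomial in \eqref{eq:det} is then congruent to $x^lW_2$
  modulo $t^{2M+\rho}$. This proves the claim for $W_2$. For $W_3$,
  use $\partial/\partial c_{2l}$ and $(0,-Y,0)$ instead.

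  (2) Expand $f_i'$ in the basis \eqref{eq:basis}:
  \[
  f_i'=\ell_{i0}+\ell_{i1}s+\ell_{i2}f_2+\ell_{i3}f_3
  +\sum_{4\leq l<M}\ell_{il}s^l .
  \]
  If $s$ is given weight $-1$ then $f_i$ is homogeneous of weight
  $-i$, so $\ell_{il}\in\RR[c]$ is homogeneous of weight $l-i+1$.
  Hence
  \[
  Z=\sum_{i=2,3}\ \sum_{4\leq l<M}\ell_{il}
  \frac{\partial}{\partial c_{il}}
  \]
  raises weights by one. Put
  $Y_i=\ell_{i0}+\ell_{i1}x+\ell_{i2}y+\ell_{i3}z$. The vector
  $Q=(1+Zx,\ Zy+Y_2,\ Zz+Y_3)$ is admissible, and
  \[
  Q^\sharp_i=Zu_i+\ell_{i2}u_2+\ell_{i3}u_3,\qquad i=2,3.
  \]
  For this $Q$ the polynomial in \eqref{eq:det} is divisible by
  $t^{2M}$, and (2) follows.
\end{proof}

\begin{lem}
  \label{lem:divides}
  The integer $\rho$ divides $M$.
\end{lem}

\begin{proof}
  Let $L=\lceil M/\rho\rceil$. The coefficient of $t^{M+L\rho}$ in
  $x^{L-1}W_2$ is non-zero, because its part of weight $L\omega$ is
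  $-e_2\bar a^L\bar u_2$. If $\rho$ did not divide $M$ then we would
  have $2M<M+L\rho<2M+\rho$, contradicting Lemma~\ref{lem:det}(1).
\end{proof}

\subsection{The First Term which Breaks the Symmetry}
\label{sec:first}

The lowest powers of $t$ in $x,u_2,u_3$ are thus powers of $t^\rho$.
By Theorem~\ref{thm:model}(2), however, $u_2$ is not a polynomial in
$t^\rho$. We will apply Lemma~\ref{lem:det} to the lowest terms which
are not invariant under the $\rho$th roots of unity.

Call $b$ the \emph{relative exponent} of $t^{\rho+b}$ in $x$, and of
$t^{M+b}$ in $u_2$ or $u_3$. We give $t$ a positive weight $\theta$,
chosen as follows.

\smallskip

\noindent\emph{Case I: one of $x,u_2,u_3$ has a non-zero term of
  relative exponent $b$ with $0<b<\rho$.} Each of the finitely many
non-zero $t$-coefficients of $x,u_2,u_3$ has a lowest weight. Take
$\theta$ greater than $\omega$ plus the largest of these.

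\smallskip

\noindent\emph{Case II: there is no such term.} Take
$\theta=(\omega+1)/\rho$.

\smallskip

For $h\in\cO[t]$ let $\nu(h)$ be the least weight of a monomial of
$h$, with $\nu(0)=\infty$. Let $h^\bullet$ be the sum of the terms of
$h$ whose $t$-exponent is not divisible by $\rho$. In both cases the
parts of lowest weight of $x,u_2,u_3$ are
\begin{equation}
  \label{eq:initial}
  \bar a\,t^\rho,\qquad \bar u_2\,t^M,\qquad \bar u_3\,t^M .
\end{equation}
For $x$ in Case~II, this holds because every positive relative
exponent is at least $\rho$, and $\theta\rho>\omega$. Consequently
\[
\eta=\min\bigl\{\nu(h^\bullet)-\nu(h) : h=x,u_2,u_3\bigr\}
\]
is positive and finite. Choose a monomial at which this minimum is
attained. Let $b$ be its relative exponent, and set
$\kappa=\eta-\theta b$. The parts of $x,u_2,u_3$ which have relative
exponent $b$, and whose weights exceed those of \eqref{eq:initial} by
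$\eta$, can be written as
\begin{equation}
  \label{eq:perturb}
  \xi_1\bar a\,t^{\rho+b},\qquad \xi_2\bar u_2\,t^{M+b},\qquad
  \xi_3\bar u_3\,t^{M+b}.
\end{equation}
Here $\xi_1,\xi_2,\xi_3\in\RR(c)$ are homogeneous of weight $\kappa$
and not all zero. Since $\xi_1\bar a$, $\xi_2$ and $\xi_3$ are
polynomials, $\kappa\geq-\omega$. Let $r\in\{1,\ldots,\rho-1\}$ be the
residue of $b$ modulo $\rho$, and put
\[
g_i=e_i+(\omega+1)b-\rho\kappa,\qquad i=2,3.
\]

\begin{lem}
  \label{lem:ineq}
  We have $b<2j$ and
  \begin{equation}
    \label{eq:ineq}
    M(b-r)\,g_2g_3<(2M+r)(M+b)\,e_2e_3 .
  \end{equation}
\end{lem}

\begin{proof}
  In Case~I the choice of $\theta$ makes $b$ the least positive
  relative exponent which occurs. So $b=r<\rho$, and the left-hand
  side of \eqref{eq:ineq} is zero.

  In Case~II we use the fact that $u_2$ specializes to $t^MA$ at
  $c=0$. By Theorem~\ref{thm:model}(2) this gives $\eta\leq\theta j$,
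  that is,
  \[
  \rho\kappa+(\omega+1)b\leq(\omega+1)j .
  \]
  Together with $\kappa\geq-\omega$ and $3\rho\leq2j$, this implies
  $b<j+\rho<2j$ and
  \[
  -(\omega+1)j\ <\ (\omega+1)b-\rho\kappa\ \leq\
  (\omega+1)j+2\rho\omega\ \leq\ (1+3\omega)j .
  \]
  By \eqref{eq:e} we get $0<g_i\leq2e_i$. The left-hand side of
  \eqref{eq:ineq} is therefore at most $4Mb\,e_2e_3$. As $b<M$, this
  is less than $2M(M+b)\,e_2e_3$.
\end{proof}

Let $L=(M+r-b)/\rho$. By Lemmas~\ref{lem:divides} and~\ref{lem:ineq}
it is an integer with $1\leq L\leq M$.

\begin{lem}
  \label{lem:linear}
  The elements $\xi_1,\xi_2,\xi_3$ satisfy
  \begin{align}
    (Le_i-ib+M\kappa)\,\xi_1+g_i\,\xi_i&=0,\qquad i=2,3,
    \label{eq:lin1}\\
    (M+3b-M\kappa)\,\xi_2+(M-2b+M\kappa)\,\xi_3&=0.
    \label{eq:lin2}
  \end{align}
\end{lem}

\begin{proof}
  The operators $T$, $D_i$, $Z$ and multiplication by $\ell_{ik}$
  commute with $h\mapsto h^\bullet$ and do not decrease $\nu$.
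  Consider a product $P$ of factors, each obtained from some
  $h\in\{x,u_2,u_3\}$ by such operators. Let $\nu_0$ be the sum of the
  corresponding numbers $\nu(h)$. Expand $P$ by writing
  $h=(h-h^\bullet)+h^\bullet$ in each factor. The term containing no
  $h^\bullet$ does not contribute to $P^\bullet$, and the terms
  containing two or more have weight at least $\nu_0+2\eta$. Hence
  $\nu(P^\bullet)\geq\nu_0+\eta$. Moreover the part of $P^\bullet$ of
  weight $\nu_0+\eta$ is computed by linearizing $P$ at
  \eqref{eq:initial}.

  On the three terms \eqref{eq:initial}, the operator $T$ has
  eigenvalues $\rho,M,M$ and $\cE$ has eigenvalues $\omega,0,0$. On
  the terms \eqref{eq:perturb} these eigenvalues are increased by $b$
  and by $\kappa$ respectively.

  We apply this first to $x^{L-1}W_i$. The part of weight $\nu_0+\eta$
  and $t$-exponent $L\rho+M+b=2M+r$ is $\bar a^L\bar u_it^{2M+r}$ times
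  \begin{multline*}
    -(L-1)e_i\,\xi_1+\bigl(i(\rho+b)-M(\omega+1+\kappa)\bigr)\xi_1\\
    +\bigl(\rho(i+\kappa)-(\omega+1)(M+b)\bigr)\xi_i .
  \end{multline*}
  This is the negative of the left-hand side of \eqref{eq:lin1}, and
  it vanishes by Lemma~\ref{lem:det}(1).

  The expression in Lemma~\ref{lem:det}(2) is a polynomial in
  $t^\rho$, by Lemma~\ref{lem:divides}. It is the sum of $J$ and of
  products which have two factors coming from $u_2$ or $u_3$ and one
  coming from $x$. Each such product $P$ has
  $\nu(P^\bullet)\geq2M\theta+\nu(x)+\eta$, and $\nu(x)>0$. So
  $J^\bullet$ has no part of weight $2M\theta+\eta$. Taking the
  coefficient of $t^{2M+b}$ in this part gives
  \[
  3(M+b)\xi_2+M(3+\kappa)\xi_3-2(M+b)\xi_3-M(2+\kappa)\xi_2=0,
  \]
  which is \eqref{eq:lin2}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:regular}}

Write $m_i=Le_i-ib+M\kappa$, and let $k_2$ and $k_3$ be the
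coefficients of $\xi_2$ and $\xi_3$ in \eqref{eq:lin2}. Up to sign,
the determinant of the system \eqref{eq:lin1}--\eqref{eq:lin2} is
$k_2m_2g_3+k_3m_3g_2$. The definitions give $e_2-e_3=g_2-g_3=\rho$ and
\begin{gather*}
  \rho\,m_i=(2M+r)e_i-Mg_i,\\
  \rho\,k_2=Mg_2-(M+b)e_3,\qquad \rho\,k_3=(M+b)e_2-Mg_3 .
\end{gather*}
Substituting these, we find
\[
\rho\,(k_2m_2g_3+k_3m_3g_2)=(2M+r)(M+b)\,e_2e_3-M(b-r)\,g_2g_3 .
\]
This is positive by Lemma~\ref{lem:ineq}. Hence
$\xi_1=\xi_2=\xi_3=0$, contrary to their construction in
Section~\ref{sec:first}. The assumption $\rho\geq2$ is therefore
false. \qed

\section{Generic Space Curves and Splines}
\label{sec:generic}

It remains to rescale a given curve until it is close to the twisted
cubic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Phi\in\RR[c]$ be the weighted homogeneous part of lowest
  weight in the Taylor series of $a_1(c)$. It exists by
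  Proposition~\ref{pro:regular}. Call its weight $q$. If
  $\Phi(c)\neq0$ then
  \[
  a_1(c^\epsilon)=\epsilon^q\,\Phi(c)+O(\epsilon^{q+1})
  \]
  is non-zero for all small $\epsilon>0$. Fix such an $\epsilon$. By
  \eqref{eq:scaling}, $\epsilon\,a(c^\epsilon)$ is a real solution of
  \eqref{eq:contact} for $c$, and it is regular and unobstructed. So
  Lemma~\ref{lem:nodes} applies to the normal form \eqref{eq:normal}.

  The conclusion of the theorem is unaffected by an affine change of
  co-ordinates or by a fixed reparametrization of $\gamma$. By
  Section~\ref{sec:normal}, $\Phi(c)$ is a non-zero rational function
  of $\gamma'(s_0),\ldots,\gamma^{(M-1)}(s_0)$. We take $\Psi_n$ to be
  the product of its numerator and the left-hand side of
  \eqref{eq:minors}.
\end{proof}

\begin{rem}
  If $a_1^*\neq0$ then $\Phi$ is a non-zero constant, and the
  conclusion holds at every point of non-zero curvature and torsion.
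  This happens for $n=4$, where one can take $A=t^2-2t+3$ and
  \[
  (x,y,z)=\bigl(t+t^2-t^3+t^4,\ t^2+2t^3-t^4,\ t^3+3t^4\bigr).
  \]
  We do not know whether $a_1^*\neq0$ for every even $n$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:spline}]
  Finitely many of the intervals $I$ given by Theorem~\ref{thm:main}
  cover $[0,1]$. For large $N$, each interval $[k/N,(k+1)/N]$ with
  $0\leq k<N$ lies in one of them. Apply the theorem with
  $\lfloor M/2\rfloor$ nodes at $k/N$ and $\lceil M/2\rceil$ nodes at
  $(k+1)/N$. The resulting map $p\circ\tau$ is within $CN^{-M}$ of
  $\gamma$ on this interval. At both ends it agrees with $\gamma$,
  together with its derivatives of order less than
  $\lfloor M/2\rfloor$. These maps therefore join to form a regular
  curve of class $C^{\lfloor M/2\rfloor-1}$ with the required error.
\end{proof}

\end{document}
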